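\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\def\Zz{{\mathbb Z}}
\def\Rr{{\mathbb R}}
\def\Sk{{\mathfrak S_k}}
\def\CC{{\mathcal C}}
\def\BB{{\mathcal B}}
\def\Dk{{\mathfrak D_k}}
\def\barDk{{\overline{\mathfrak D}_k}}
\def\hatDk{{\widehat{\mathfrak D}_k}}
\def\imm{\looparrowright}
\def\into{\hookrightarrow}
\def\ev{{\rm ev}}
\def\ind{{\rm ind}}
\def\ip#1#2{\langle #1,\,#2\rangle}
\def\geq{\geqslant}\def\leq{\leqslant}

\begin{document}

\title{Higher geometric Hopf invariants and multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a pointed map $F:V^+\wedge X\to V^+\wedge Y$ and an integer $k\geq1$ we attach, by a closed formula, an unstable $\Sk$-equivariant map $h_{V,k}(F)$. For $k=2$ it is the geometric Hopf invariant. When $F$ is the Umkehr map of a generic immersion $f:M\imm N$, we show that $h_{V,k}(F)$ is homotopic to the Pontryagin-Thom map of the $k$-tuple point manifold, unstably, equivariantly and fibrewise over $N$. This extends the double point theorem of Crabb and Ranicki to all multiplicities and all dimensions. We also expand the equivariant cup powers of an arbitrary map $F$ in terms of these invariants, and identify their stabilizations with the James-Hopf invariants.
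\end{abstract}

\maketitle

\section*{Introduction}

Hopf's invariant of a map $S^3\to S^2$ is a linking number, and so can be read off from the crossings of a link diagram. Crabb and Ranicki \cite{CR} turned this observation into a theorem about immersions. A pointed map $F:V^+\wedge X\to V^+\wedge Y$, where $V$ is a Euclidean space, has a geometric Hopf invariant $h_V(F)$, an explicit $\Zz/2$-map comparing $(F\wedge F)\Delta_X$ with $\Delta_YF$. Suppose that $F$ is the Umkehr map, ordinary or fibrewise, of a self-transverse immersion $f:M^m\imm N^n$ without triple points. Their double point theorem \cite[Theorems 2.1 and 2.4]{CR} states that the stable class of $h_V(F)$ is represented by the double point manifold. The hypothesis holds generically when $3m<2n$.

Here we prove such a theorem for $k$-tuple points, for every $k$, in all dimensions, and without stabilizing. The first task is to find the invariant. Let $C_k(V)$ be the space of $k$-tuples of distinct points of $V$. We define a map
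$$
h_{V,k}(F):C_k(V)^+\wedge X\to (V^k)^+\wedge Y^{\wedge k},
$$
equivariant for the symmetric group $\Sk$, by
$$
(v_1,\ldots,v_k,x)\mapsto
\Bigl(c\Bigl(w_i+\sum_{j\neq i}\frac{v_i-v_j}{|v_i-v_j|}\Bigr),\,y_i\Bigr)_{1\leq i\leq k},
\qquad F(v_i,x)=(w_i,y_i),
$$
where $c$ collapses the complement of the open unit ball. Thus we take the $k$th cup power of $F$ and let the $k$ points repel one another. The repulsion removes the contribution of the diagonals and leaves that of the genuine $k$-tuple points.

The main result, Theorem \ref{hmpt}, is that for the fibrewise Umkehr map of an immersion this invariant is equivariantly and fibrewise homotopic to the Pontryagin-Thom map of the $k$-tuple point manifold. We assume only that any $k$ sheets meet transversely. Points of higher multiplicity are allowed, as is codimension zero, and $V$ need only be large enough for $f$ to lift to an embedding in $V\times N$. A second result, Theorem \ref{diag}, expands the equivariant $k$th cup power of an arbitrary map $F$ as a sum over the partitions of $\{1,\ldots,k\}$. For $k=2$ it is the identity $(F\wedge F)\Delta_X=\Delta_YF+h(F)$ from which the theory starts.

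Boardman and Steer \cite{BS} described higher Hopf invariants for $V=\Rr$ using the inverse images of $k$ distinct points. Our formula can be read as letting those points move with $(v_1,\ldots,v_k)$. For general $V$ there are the stable James-Hopf invariants, constructed on a configuration space model of $\Omega^V\Sigma^VY$ \cite{CMT,CCMT}. Their interpretation by multiple points is due to Koschorke and Sanderson \cite{KS}, Vogel and Sz\H ucs; see \cite{EG}. Klein \cite[Theorem B]{Klein} has recently identified the stable geometric Hopf invariant with the second James-Hopf invariant. With \cite{KS}, this already removes the hypothesis on triple points from the stable, non-fibrewise double point theorem. The monograph \cite{CRbook} treats double points of generic immersions at length, but is confined to $k=2$. Stable equivariant maps out of $C_k(V)^+$ form the layers of Arone's tower \cite{Arone}, and Kuhn \cite{Kuhn} has studied, non-equivariantly, how diagonals interact with stable splittings. To the best of our knowledge the formula above is new, and so, for $k\geq3$, are the unstable equivariant theorems that we deduce from it.

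Section 1 constructs the invariants, and Section 2 contains the multiple point theorem. In Section 3 we combine it with a theorem of Salikhov \cite{Sal} to see that, when $(k+1)(m+1)\leq kn$, the fibrewise invariant decides whether $k$-tuple points can be removed by a regular homotopy. Cup powers are treated in Section 4. In Section 5 we extend Klein's comparison to all $k$ and finite-dimensional $V$, and show by example that stabilization loses information. A lemma on convexity needed in Section 4 is proved in an Appendix.

Our notation is mostly that of \cite{CR}. Spaces are compactly generated, with closed basepoints. A superscript $+$ denotes one-point compactification and a subscript $+$ a disjoint basepoint. For a Euclidean vector space or bundle $\xi$, the sphere, closed disc and open disc are $S(\xi)$, $D(\xi)$ and $B(\xi)$. The Thom space of $\xi$ over $E$ is $E^\xi$, and pullbacks are often left implicit. A subscript $N$ marks a fibrewise construction over $N$. Groups of stable maps are written $\omega^0\{X;\,Y\}$, with a prefix for a group action. A pointed map is \emph{trivial} at a point if its value there is the basepoint, and its \emph{carrier} is the open set on which it is not trivial.

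\section{The higher geometric Hopf invariants}

Let $V\neq0$ be a finite-dimensional Euclidean space and let $F:V^+\wedge X\to V^+\wedge Y$ be a pointed map. For a non-empty finite set $I$, let $C_I(V)\subseteq V^I$ be the space of injections $I\to V$. The \emph{cup power} of $F$ is
$$
F^{[I]}:(V^I)^+\wedge X\to(V^I)^+\wedge Y^{\wedge I};\quad(v,x)\mapsto(w,y),\quad F(v_i,x)=(w_i,y_i).
$$
We write $k$ in place of $I=\{1,\ldots,k\}$.

For $0\leq t\leq1$ define $c_t:V^+\to V^+$ by $c_t(a)=a/\sqrt{1-t|a|^2}$ if $t|a|^2<1$, and $c_t(a)=\infty$ otherwise. This is a homotopy from the identity to the collapse $c=c_1$. On $V^I$ we apply $c$ to each coordinate. Put $u(a)=a/|a|$ for $a\neq0$.

A map $g$ from a subset of $V$ to $V$ is \emph{monotone} if $\ip{g(a)-g(b)}{a-b}\geq0$ for all $a,b$. If $g(a)=\varphi(|a|)u(a)$ with $\varphi$ non-negative and non-decreasing, the Cauchy-Schwarz inequality gives
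$$
\ip{g(a)-g(b)}{a-b}\geq(\varphi(|a|)-\varphi(|b|))(|a|-|b|)\geq0.
$$
So $u$ is monotone on $V-\{0\}$ and $c$ is monotone on $B(V)$.

\begin{defn}
A \emph{repulsion} is a bounded continuous map $\rho:C_I(V)\to V^I$ such that
$$
\ip{\rho_i(v)-\rho_j(v)}{v_i-v_j}\geq2|v_i-v_j|\qquad(i\neq j).
$$
\end{defn}

The repulsions form a convex set. For any weights $m_j\geq1$, the formula
\begin{equation}\label{weights}
\rho_i(v)=\sum_{j\neq i}m_j\,u(v_i-v_j)
\end{equation}
defines a repulsion. Indeed, the inner product in question is $(m_i+m_j)|v_i-v_j|$ plus the terms $m_l\ip{u(v_i-v_l)-u(v_j-v_l)}{v_i-v_j}$ for $l\neq i,j$, and these are non-negative because $u$ is monotone. The \emph{standard} repulsion has all weights equal to $1$.

Two points of $B(V)$ are less than $2$ apart. So for any repulsion $\rho$, any $v\in C_I(V)$ and any $w\in V^I$,
\begin{equation}\label{kill}
\ip{w_i-w_j}{v_i-v_j}\geq0\text{ for some }i\neq j\quad\Longrightarrow\quad c(w+\rho(v))=\infty.
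\end{equation}

\begin{lem}\label{shift}
Let $\Phi:(V^I)^+\wedge X\to(V^I)^+\wedge Z$ be a pointed map and let $\rho_t:C_I(V)\to V^I$, $0\leq t\leq1$, be a bounded homotopy. Suppose that either

{\rm(a)} $\Phi(v,x)$ is the basepoint whenever $v\notin C_I(V)$; or

{\rm(b)} each $\rho_t$ is a repulsion, and $w_i=w_j$ whenever $\Phi(v,x)=(w,z)\neq*$ and $v_i=v_j$.

\noindent
Then the formula $(v,x)\mapsto(c(w+\rho_t(v)),z)$, where $\Phi(v,x)=(w,z)$, defines a homotopy of pointed maps $C_I(V)^+\wedge X\to(V^I)^+\wedge Z$.
\end{lem}

\begin{proof}
Let $K$ be the closure of the graph of $\rho$ in $[0,1]\times(V^I)^+\times V^I$. It is compact. The projection $K\to[0,1]\times C_I(V)^+$ is surjective, and is bijective over $[0,1]\times C_I(V)$. Its product with $X$ is a closed surjection, hence a quotient map.

Translations act continuously on $(V^I)^+$, so $(t,v,r,x)\mapsto(c(w+r),z)$ is continuous on $K\times X$. It remains to see that this map is trivial when $v\notin C_I(V)$. That is clear if $v=\infty$, and in case (a). In case (b) we have $|r_i-r_j|\geq2$ on $K$ for all $i\neq j$. If $v_i=v_j$ and $\Phi(v,x)\neq*$, then $w_i=w_j$, so $w_i+r_i$ and $w_j+r_j$ cannot both lie in $B(V)$.
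\end{proof}

The cup power $F^{[I]}$ satisfies the condition on $\Phi$ in (b), simply because $F$ is a function.

\begin{defn}\label{main}
For a repulsion $\rho$, put
$$
h^\rho(F):C_I(V)^+\wedge X\to(V^I)^+\wedge Y^{\wedge I};\quad(v,x)\mapsto(c(w+\rho(v)),y),
$$
where $F^{[I]}(v,x)=(w,y)$. The \emph{higher geometric Hopf invariant} $h_{V,I}(F)$ is $h^\rho(F)$ for the standard repulsion. It is equivariant for the permutations of $I$.
\end{defn}

\begin{prop}\label{basic}
{\rm(i)} The map $h_{V,I}(F)$ is natural in $X$ and $Y$, and its equivariant homotopy class depends only on the homotopy class of $F$.

{\rm(ii)} If a repulsion $\rho$ is equivariant for a group $G$ permuting $I$, then $h^\rho(F)$ is $G$-homotopic to $h_{V,I}(F)$.

{\rm(iii)} We have $h_{V,1}(F)\simeq F$. If $k\geq2$ and $F=1\wedge F_0$ is a suspension, then $h_{V,k}(F)$ is the constant map.
\end{prop}

\begin{proof}
Naturality is evident, and for homotopies we replace $X$ by $[0,1]_+\wedge X$. For (ii), apply Lemma \ref{shift}(b) to the linear homotopy of repulsions. For (iii), note that $h_{V,1}(F)=(c\wedge1)F$, and that for a suspension $w=v$, so that \eqref{kill} applies.
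\end{proof}

Let $LV$ denote $V$ with the antipodal involution. The coordinates $(a,v)\mapsto(v+a,v-a)$ identify $LV\oplus V$ with $V^2$, and $\Sigma S(LV)_+\wedge V^+$ with $C_2(V)^+$.

\begin{prop}\label{two}
In these coordinates $h_{V,2}(F)$ is $\Zz/2$-homotopic to the geometric Hopf invariant $h_V(F)$ of \cite[Definition 1.1]{CR}.
\end{prop}

\begin{proof}
For $(s,t)\in[0,\infty]\times[0,1]$ and $a\in S(LV)$, put
$$
G(s,t,a,v,x)=(c(w_1+ta),\,c(w_2-ta),\,y_1,y_2),
$$
where $F(v+sa,x)=(w_1,y_1)$ and $F(v-sa,x)=(w_2,y_2)$. This map is equivariant. It is trivial on the side $s=\infty$ of the rectangle and at the corner $(0,1)$. Along the side $t=1$ it is $h_{V,2}(F)$.

By definition $h_V(F)$ runs backwards along $t\mapsto(w+ta,w-ta,y,y)$, where $F(v,x)=(w,y)$, and then forwards along $s\mapsto(w_1,w_2,y_1,y_2)$, with $s,t\in[0,\infty]$. Composition with $c$ makes the part $t\geq1$ trivial. What remains is $G$ along the path $(0,1)\to(0,0)\to(\infty,0)$. This path can be deformed to the side $t=1$, keeping its initial point fixed and its end point on $s=\infty$.
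\end{proof}

Next we describe the stable invariant. In stable statements $X$ is a finite complex and $Y$ is a CW complex. Write $P_{V,k}Y=C_k(V)_+\wedge_{\Sk}Y^{\wedge k}$. For $a\in C_k(V)$ let $\delta(a)=\frac13\min_{i\neq j}|a_i-a_j|$, with $\delta(a)=1$ if $k=1$. Define
$$
\ev:C_k(V)^+\wedge P_{V,k}Y\to(V^k)^+\wedge Y^{\wedge k};\quad(v,[a,y])\mapsto(c((v-a)/\delta(a)),y)
$$
if the representative $(a,y)$ can be chosen with $|v_i-a_i|<\delta(a)$ for all $i$, and let $\ev$ be trivial elsewhere. Composition with $\ev$ is an isomorphism
$$
\Theta:\omega^0\{X;\,P_{V,k}Y\}\to{}^{\Sk}\omega^0\{C_k(V)^+\wedge X;\,(V^k)^+\wedge Y^{\wedge k}\}.
$$
This is Poincar\'e-Atiyah duality \cite[Part II, Section 12]{FHT} for the manifold $C_k(V)/\Sk$, which is the interior of a compact manifold and has tangent bundle $C_k(V)\times_\Sk V^k$. Following the notation of \cite{CR}, we set
$$
h''_{V,k}(F)=\Theta^{-1}[h_{V,k}(F)]\in\omega^0\{X;\,P_{V,k}Y\}.
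$$

There is a class of maps whose invariants can be recognized directly. Write $\Omega_x=\{v\in V\mid F(v,x)\neq*\}$.

\begin{defn}
We call $F$ \emph{sheeted} if each $\Omega_x$ is partitioned into subsets, its \emph{sheets}, in such a way that:

(i) the triples $(v,v',x)$ with $v,v'$ in the same sheet of $\Omega_x$ form an open subset of $V\times V\times X$, and so do those with $v,v'$ in different sheets;

(ii) on each sheet, the map $v\mapsto w$ given by $F(v,x)=(w,y)$ is monotone.
\end{defn}

\begin{prop}\label{sheets}
Suppose that $F$ is sheeted. Let $F_k(v,x)=F^{[k]}(v,x)$ if $v_1,\ldots,v_k$ lie in $k$ different sheets of $\Omega_x$, and let $F_k(v,x)=*$ otherwise. Then $F_k$ is a continuous map $C_k(V)^+\wedge X\to(V^k)^+\wedge Y^{\wedge k}$, and it is $\Sk$-homotopic to $h_{V,k}(F)$ through maps trivial outside the carrier of $F_k$.
\end{prop}

\begin{proof}
By (i), the carrier of $F^{[k]}$ is the disjoint union of two open sets: the set $U$ where the $v_i$ lie in different sheets, and the rest $U'$. On the closed complement of $U'$ we have $F_k=F^{[k]}$, and on the closed complement of $U$ the map $F_k$ is trivial. So $F_k$ is continuous on $(V^k)^+\wedge X$. It is trivial when two of the $v_i$ coincide.

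Apply Lemma \ref{shift}(a) to $\Phi=F_k$ and $\rho_t=t\rho$, with $\rho$ standard. The resulting homotopy starts at $(c\wedge1)F_k$, which the maps $c_t$ deform to $F_k$. It ends at the map which equals $h_{V,k}(F)$ on $U$ and is trivial elsewhere. But $h_{V,k}(F)$ is trivial on $U'$, by (ii) and \eqref{kill}. So the homotopy ends at $h_{V,k}(F)$.
\end{proof}

If $X$ and $Y$ are fibrewise pointed spaces with closed basepoint sections, and $F$ is a fibrewise map, the formulae for $h_{V,I}(F)$, $F_k$ and the homotopies make sense in each fibre. The proofs of continuity used only translations, products with compact spaces and pasting along closed sets, and they apply unchanged. So Definition \ref{main} and Propositions \ref{basic}, \ref{two} and \ref{sheets} hold fibrewise.

\section{The multiple point theorem}

Let $M$ be a closed manifold, whose components may have different dimensions, and let $N$ be an $n$-manifold without boundary. Let $f:M\imm N$ be an immersion with normal bundle $\nu$, and let $e:M\to V$ be a smooth map such that $(e,f):M\to V\times N$ is injective.

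We fix a tubular neighbourhood as follows. Choose a Riemannian metric on $N$. For $z=(x,\zeta)\in D(\nu)$ put $g(z)=\exp_{f(x)}(\epsilon\zeta)$ and $e(z)=e(x)$. If $\epsilon>0$ is small, then $g$ is an immersion of codimension zero and $(e,g)$ is injective. Since $g$ is locally injective, the pairs $z\neq z'$ with $g(z)=g(z')$ form a compact set. Hence there is $\delta>0$ such that
\begin{equation}\label{gap}
z\neq z',\ g(z)=g(z')\quad\Longrightarrow\quad|e(z)-e(z')|\geq3\delta.
\end{equation}
So $(a,z)\mapsto(e(z)+\delta a,g(z))$ is an open embedding $B(V)\times B(\nu)\into V\times N$. The Umkehr map is
$$
F:V^+\wedge N^+\to V^+\wedge M^\nu;\quad(e(z)+\delta a,\,g(z))\mapsto(c(a),(x,c(\zeta))),
$$
and is trivial outside this neighbourhood.

The \emph{$k$-tuple point set} is the compact free $\Sk$-space
$$
\Dk=\{(x_1,\ldots,x_k)\in M^k\mid x_i\neq x_j\text{ for }i\neq j,\ f(x_1)=\cdots=f(x_k)\}.
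$$
Write $\barDk=\Dk/\Sk$, let $f_k:\Dk\to N$ be the common value of the $f(x_i)$, and let $\nu^k=\nu\times\cdots\times\nu$ over $M^k$. We call $f$ \emph{$k$-transverse} if the projection $f_k^*\tau N\to\nu^k$ is onto at every point of $\Dk$. This holds for generic $f$ in all dimensions. In that case $\Dk$ is a closed manifold, $f_k$ is an immersion with normal bundle $\nu^k$, and
\begin{equation}\label{emb}
(e^k,f_k):\Dk\into C_k(V)\times N
\end{equation}
is an equivariant embedding. Its normal bundle is an extension of $\nu^k$ by $V^k$, which we identify with $\xi=V^k\oplus\nu^k$; the splittings form an affine space. The Pontryagin-Thom construction, followed by the inclusion $\Dk\subseteq M^k$, gives an $\Sk$-map
$$
\phi_k:C_k(V)^+\wedge N^+\to(V^k)^+\wedge(M^\nu)^{\wedge k}.
$$

\begin{thm}\label{mpt}
{\rm(The multiple point theorem).} If $f$ is $k$-transverse, then $h_{V,k}(F)$ is $\Sk$-equivariantly homotopic to $\phi_k$.
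\end{thm}

The stable, non-equivariant consequence reads as follows. If $N$ is not compact, stable classes on $N^+$ are taken with compact supports.

\begin{cor}\label{KScor}
If $f$ is $k$-transverse, then $h''_{V,k}(F)$ is the stable class of
$$
N^+\to(\barDk)^{\nu^k}\to P_{V,k}(M^\nu),
$$
the Umkehr map of $\barDk\imm N$ followed by the map induced by $e^k$ and the inclusion in $M^k$.
\end{cor}

\begin{proof}
Lift $\barDk\imm N$ to an embedding in $W\times N$, with $W$ Euclidean. Composing the displayed map with $\ev$ gives the Pontryagin-Thom map of the resulting embedding $\Dk\into W\times C_k(V)\times N$. Since \eqref{emb} is already an embedding, scaling the $W$-coordinate to zero is an isotopy. So $\Theta$ takes the displayed class to $[\phi_k]$.
\end{proof}

By Theorem \ref{JH} below, this corollary is essentially the theorem of \cite{KS}. Theorem \ref{mpt} itself follows from a fibrewise statement, to which we now turn.

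As in \cite{CR}, let $\CC$ be the space of pairs $(x,\alpha)$, with $x\in M$ and $\alpha$ a path in $N$ starting at $f(x)$. It is fibred over $N$ by $\alpha(1)$. A point $z=(x,\zeta)\in B(\nu)$ determines the point $\alpha_z=(x,\,t\mapsto g(x,t\zeta))$ of $\CC$, lying over $g(z)$. The fibrewise Umkehr map is
$$
\tilde F:N\times V^+\to(N\times V^+)\wedge_N\CC_N^\nu;\quad(g(z),\,e(z)+\delta a)\mapsto(c(a),(\alpha_z,c(\zeta))).
$$
Let $\hatDk=\CC\times_N\cdots\times_N\CC$ be the space of \emph{homotopy $k$-tuple points}. It contains $\Dk$, by way of the constant paths. The fibrewise Hopf invariant is an $\Sk$-map over $N$
$$
h_{V,k}(\tilde F):N\times C_k(V)^+\to(\hatDk)_N^\xi.
$$

The fibrewise version of $\phi_k$ is the homotopy Pontryagin-Thom map of \cite[Section 6]{coin}, which we describe in a convenient form. Choose an equivariant tubular neighbourhood $T\cong B(\xi|\Dk)$ of \eqref{emb}, with projection $\pi:T\to\Dk$. Choose also an equivariant map $\beta:T\to\hatDk$ over $N$ extending the inclusion of $\Dk$, and an equivariant isometry $\pi^*\xi\cong\beta^*\xi$ extending the identity over $\Dk$. These choices exist and are unique up to homotopy, because $\Dk$ is an equivariant strong deformation retract of $T$ and $\hatDk\to N$ is an equivariant fibration. For example, $\beta$ can be defined using radial paths in $T$. Let $c_\xi$ be the collapse $c$ for the Euclidean norm on the fibres of $\xi$. Then
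$$
\tilde\phi_k:N\times C_k(V)^+\to(\hatDk)_N^\xi
$$
sends $\eta\in T$ to $c_\xi(\eta)$, regarded as a vector over $\beta(\eta)$, and is trivial outside $T$.

\begin{thm}\label{hmpt}
{\rm(Homotopy multiple point theorem).} If $f$ is $k$-transverse, then $h_{V,k}(\tilde F)$ is homotopic to $\tilde\phi_k$ through $\Sk$-equivariant fibrewise maps over $N$, all trivial outside a compact subset of $C_k(V)\times N$.
\end{thm}

Collapsing the basepoint sections and projecting $\CC$ to $M$ takes $\tilde F$ to $F$, $h_{V,k}(\tilde F)$ to $h_{V,k}(F)$, and $\tilde\phi_k$ to $\phi_k$. So Theorem \ref{hmpt} implies Theorem \ref{mpt}.

For the stable version we use duality in the following form \cite[Proposition 4.1]{coin}. If $E\to Q$ is a fibration over a manifold and $\xi$ is a vector bundle over $E$, the group of compactly supported stable sections of $E^\xi_Q$ is isomorphic to $\tilde\omega_0(E^{\xi-\tau Q})$. The homotopy Pontryagin-Thom map of a closed submanifold of $Q$, lifted to $E$ and with normal bundle $\xi$, corresponds to its normal bordism class. Take $Q=(C_k(V)/\Sk)\times N$ and $E=C_k(V)\times_\Sk\hatDk$. Then $h_{V,k}(\tilde F)$ determines a class
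$$
h''_{V,k}(\tilde F)\in\tilde\omega_0((C_k(V)\times_\Sk\hatDk)^{\nu^k-\tau N}),
$$
and Theorem \ref{hmpt} gives the following.

\begin{cor}\label{bordism}
If $f$ is $k$-transverse, then $h''_{V,k}(\tilde F)$ is the normal bordism class of $\barDk$.
\end{cor}

\begin{rem}
Suppose that $k=2$ and that $f$ has no triple points. Then $(x_1,x_2)\mapsto(e(x_1)-e(x_2),f(x_1))$ is an embedding of $\mathfrak D_2$. So the coordinate $e(x_1)+e(x_2)$ in \eqref{emb} can be scaled to zero by an isotopy, and $\phi_2$, $\tilde\phi_2$ become the $V$-fold suspensions of the maps $\phi$, $\tilde\phi$ of \cite{CR}. By Proposition \ref{two}, Theorems 2.1 and 2.4 of \cite{CR} are the stabilizations of this special case.
\end{rem}

\medskip\noindent
\emph{Proof of Theorem \ref{hmpt}.}
Over $p\in N$, the carrier of $\tilde F$ is the disjoint union of the balls $e(z)+\delta B(V)$, for $z\in B(\nu)$ with $g(z)=p$. We take these balls as sheets. The point $z$ depends continuously on the point of the carrier. By \eqref{gap}, two points over $p$ lie in the same sheet if $|e(z)-e(z')|<3\delta$ and in different sheets if $z\neq z'$; both conditions are open. On a sheet we have $w=c((v-e(z))/\delta)$, which is monotone. So $\tilde F$ is sheeted, and Proposition \ref{sheets} gives a homotopy
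$$
h_{V,k}(\tilde F)\simeq\tilde F_k.
$$

We now describe $\tilde F_k$. Let $U_k$ be the set of $k$-tuples of distinct points $z_i=(x_i,\zeta_i)\in B(\nu)$ having the same image under $g$. It is closed in $B(\nu)^k$, because $g$ is locally injective, and $g$ maps it to $N$ by a local diffeomorphism. The carrier $\Omega\subseteq C_k(V)\times N$ of $\tilde F_k$ is identified with $B(V)^k\times U_k$ by
$$
v_i=e(z_i)+\delta a_i,\qquad p=g(z_i).
$$
It is relatively compact in $C_k(V)\times N$, since $|v_i-v_j|\geq\delta$ on $\Omega$ by \eqref{gap}. On $\Omega$ the map $\tilde F_k$ is given by the map $\beta:\Omega\to\hatDk$ over $N$ and the section $s$ of $\beta^*\xi$ defined by
$$
\beta=(\alpha_{z_1},\ldots,\alpha_{z_k}),\qquad s=(c(a_1),\ldots,c(a_k);\,c(\zeta_1),\ldots,c(\zeta_k)).
$$
The bundle $\beta^*\xi$ is pulled back from $M^k$ by a smooth map, and $s$ is smooth. The set $\{|s|\leq1\}$ is compact, because $U_k$ is closed in $B(\nu)^k$. The zero-set of $s$ is the image of \eqref{emb}, and there $\beta$ is the inclusion of $\Dk$ in $\hatDk$.

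At a zero of $s$ the derivative sends $(\dot v,0)$ to $(\dot v/\delta,0)$. Its $\nu^k$-component is $\epsilon^{-1}$ times the projection $\tau N\to\nu^k$. As $f$ is $k$-transverse, $s$ is transverse to the zero section. Moreover, $ds$ is our identification of the normal bundle with $\xi$, up to positive scalars on the two summands and the choice of splitting.

On an invariant neighbourhood $T_0\subseteq\Omega$ of $\Dk$, choose a smooth equivariant retraction $\pi$ onto $\Dk$ and a smooth equivariant isometry $\beta^*\xi\cong\pi^*\xi$ which is the identity over $\Dk$. Then $(\pi,s):T_0\to\xi|\Dk$ restricts to the zero section on $\Dk$ and has invertible derivative there. So it maps a smaller neighbourhood $T_1$ diffeomorphically onto a neighbourhood of the zero section. By compactness of $\{|s|\leq1\}$, the set $T=\{|s|<r\}$ lies in $T_1$ for small $r>0$. For such $r$, small enough,
$$
(\pi,s/r):T\to B(\xi|\Dk)
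$$
is a diffeomorphism, and so makes $T$ an equivariant tubular neighbourhood.

Finally, compose $\tilde F_k$ with the fibrewise self-map $\eta\mapsto c_\xi(\eta/r)$ of $(\hatDk)^\xi_N$, which is equivariantly homotopic to the identity. The composite is exactly the map $\tilde\phi_k$ defined by $T$, $\beta$ and the chosen isometry. All the homotopies used are trivial outside $\Omega$.
\qed

\begin{rem}
(i) Transversality was not used in proving $h_{V,k}(\tilde F)\simeq\tilde F_k$. For every immersion, therefore, the invariant is carried by an arbitrarily small neighbourhood of $\Dk$.

(ii) Suppose that a compact Lie group $G$ acts smoothly on $M$ and $N$ and orthogonally on $V$, and that $e$ and $f$ are equivariant. All our formulae commute with isometries of $V$, and all the choices can be made $G$-invariant. So Theorems \ref{mpt} and \ref{hmpt} hold $G\times\Sk$-equivariantly.
\end{rem}

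\section{Immersions without $k$-tuple points}

In this section $k\geq2$, the manifold $M$ has constant dimension $m$, and $f$ is $k$-transverse. Write $d=km-(k-1)n$ for the dimension of $\Dk$. Let $E_k\subseteq\hatDk$ be the part lying over the $k$-tuples of distinct points of $M$. The manifold $\barDk$ has a normal bordism class
$$
\sigma_k(f)\in\tilde\omega_0((E_k/\Sk)^{\nu^k-\tau N}).
$$
The geometric input is the following result from a preprint of Salikhov, generalizing work of Haefliger and of Hatcher and Quinn \cite{HQ}. It is used only in Theorem \ref{remove}.

\begin{thm}\label{Salthm}
{\rm(Salikhov \cite[Theorems 3.1 and 3.2]{Sal}).} If $f$ is regularly homotopic to an immersion without $k$-tuple points, then $\sigma_k(f)=0$. The converse holds if $(k+1)(m+1)\leq kn$.
\end{thm}

Salikhov uses maps of a $(k-1)$-simplex into $N$ where we use $k$ paths with a common end. The two models are equivalent, because the simplex deforms equivariantly onto the union of the segments joining its barycentre to its vertices.

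\begin{lem}\label{iso}
Suppose that $\dim V\geq d+2$ and $(k-1)(n-m)\geq2$. Then the maps
$$
E_k/\Sk\leftarrow C_k(V)\times_\Sk E_k\to C_k(V)\times_\Sk\hatDk
$$
induce isomorphisms on $\tilde\omega_0$ of the Thom spectra of $\nu^k-\tau N$. Under these isomorphisms $\sigma_k(f)$ corresponds to $h''_{V,k}(\tilde F)$.
\end{lem}

\begin{proof}
The virtual bundle has rank $-d$, so it suffices to show that both maps are $(d+1)$-connected. The first is a bundle with $(\dim V-2)$-connected fibre $C_k(V)$, and is therefore $(\dim V-1)$-connected.

The diagonals in $M^k$ have codimension $m$, so the inclusion of their complement is $(m-1)$-connected. Since $\hatDk\to M^k$ is a fibration, the second map is also $(m-1)$-connected. Finally, $m-d=(k-1)(n-m)\geq2$.

The class of $\barDk$ in the middle group maps to $\sigma_k(f)$ on the left and, by Corollary \ref{bordism}, to $h''_{V,k}(\tilde F)$ on the right.
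\end{proof}

\begin{thm}\label{remove}
Suppose that $(k+1)(m+1)\leq kn$ and $\dim V\geq d+2$. Then $f$ is regularly homotopic to an immersion without $k$-tuple points if and only if $h''_{V,k}(\tilde F)=0$.
\end{thm}

\begin{proof}
The first inequality gives $k(n-m)>k$, so that $n-m\geq2$. Now apply Lemma \ref{iso} and Theorem \ref{Salthm}.
\end{proof}

For $k=2$ the range is $3m<2(n-1)$, as in \cite[Theorem 3.2]{CR}.

\section{Cup powers}

We return to an arbitrary pointed map $F:V^+\wedge X\to V^+\wedge Y$. A partition $\lambda$ of $\{1,\ldots,k\}$ will be regarded as the finite set of its blocks. Let $G_\lambda\subseteq\Sk$ be its stabilizer, which permutes the blocks. We identify $V^\lambda$ with the subspace of $V^k$ consisting of the vectors constant on each block. Its orthogonal complement $W_\lambda$ consists of the vectors with sum zero on each block. Thus $V^k$ is the disjoint union of the sets $C_\lambda(V)$.

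Let $\Delta_\lambda:Y^{\wedge\lambda}\to Y^{\wedge k}$ be the diagonal. For a finite set $I$, let
$$
\iota h_{V,I}(F):(V^I)^+\wedge X\to(V^I)^+\wedge Y^{\wedge I}
$$
be the collapse $(V^I)^+\to C_I(V)^+$ followed by $h_{V,I}(F)$. We then have a $G_\lambda$-map
$$
T_\lambda(F)=(1\wedge\Delta_\lambda)\circ(1_{W_\lambda^+}\wedge\iota h_{V,\lambda}(F)):(V^k)^+\wedge X\to(V^k)^+\wedge Y^{\wedge k}.
$$

\begin{thm}\label{diag}
{\rm(Diagonal formula).} {\rm(i)} There are maps $\Psi_\lambda$ with pairwise disjoint carriers, permuted by $\Sk$ as the partitions are, such that $\Psi_\lambda$ is $G_\lambda$-homotopic to $T_\lambda(F)$ and $F^{[k]}$ is $\Sk$-homotopic to the union of the $\Psi_\lambda$.

{\rm(ii)} In ${}^{\Sk}\omega^0\{X;\,Y^{\wedge k}\}$ we have
$$
[F^{\wedge k}\circ\Delta_X]=\sum_\lambda\ind_{G_\lambda}^{\Sk}\bigl(\Delta_\lambda\circ[\iota h_{V,\lambda}(F)]\bigr),
$$
where the sum is over one partition from each $\Sk$-orbit.
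\end{thm}

\begin{proof}
Let $\rho^\lambda:C_\lambda(V)\to V^\lambda$ be the repulsion \eqref{weights} in which the weight of a block is its cardinality. It is $G_\lambda$-equivariant. We use the set $\Gamma\subseteq V^k\times V^k$ of Lemma \ref{convex} in the Appendix. By that lemma, each $z\in V^k$ is uniquely $v(z)+r(z)$ with $(v(z),r(z))\in\Gamma$, and $r$ is bounded, continuous and equivariant.

For $0\leq t\leq1$ consider the map
$$
(z,x)\mapsto(c(w+t\,r(z)),y),\qquad\text{where }F^{[k]}(z-t\,r(z),x)=(w,y).
$$
It is continuous at $z=\infty$ because $r$ is bounded, as in the proof of Lemma \ref{shift}. So we have an equivariant homotopy from $(c\wedge1)F^{[k]}\simeq F^{[k]}$ to the map
$$
\Psi(z,x)=(c(w+r(z)),y),\qquad F^{[k]}(v(z),x)=(w,y).
$$
We shall split $\Psi$ according to the set $C_\lambda(V)$ in which $v(z)$ lies.

Fix $\lambda$. For $t\in\Rr$ define
$$
\theta_t:W_\lambda\times C_\lambda(V)\to V^k;\quad(\kappa,v)\mapsto\kappa+v+t^2\rho^\lambda(v).
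$$
By Lemma \ref{convex}(i) and (iii), $\rho^\lambda$ is monotone for the inner product of $V^k$, so $\theta_t$ is injective. By invariance of domain, $(t,\kappa,v)\mapsto(t,\theta_t(\kappa,v))$ is an open embedding. The collapse maps $\theta_t^!:(V^k)^+\to W_\lambda^+\wedge C_\lambda(V)^+$, for $0\leq t\leq1$, therefore form a $G_\lambda$-homotopy. At $t=0$ we have the collapse occurring in $T_\lambda(F)$.

Next let $c'=1\wedge c$ be the self-map of $(V^k)^+=W_\lambda^+\wedge(V^\lambda)^+$. It collapses the complement of $W_\lambda\times B(V)^\lambda$. This open set contains $B(V)^k$, because the $V^\lambda$-component of a vector is the list of its block averages. Hence the collapse $c$ of $(V^k)^+$ factors as $c=\chi\circ c'$ for a $G_\lambda$-map $\chi$. Since $c$ and $c'$ are both $G_\lambda$-homotopic to the identity, so is $\chi$. Define
$$
\Psi_\lambda=(\chi\wedge\Delta_\lambda)\circ(1_{W_\lambda^+}\wedge h^{\rho^\lambda}(F))\circ(\theta_1^!\wedge1_X).
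$$
By the homotopies just described and Proposition \ref{basic}(ii), $\Psi_\lambda$ is $G_\lambda$-homotopic to $T_\lambda(F)$. Explicitly, $\Psi_\lambda$ is trivial off the image of $\theta_1$, and at $z=\theta_1(\kappa,v)$ it is
\begin{equation}\label{piece}
\Psi_\lambda(z,x)=(c(\kappa+w+\rho^\lambda(v)),\,\Delta_\lambda y),\qquad F^{[\lambda]}(v,x)=(w,y).
\end{equation}

We claim that $\Psi_\lambda(z,x)$ equals $\Psi(z,x)$ if $v(z)\in C_\lambda(V)$, and is the basepoint otherwise. Suppose first that $v(z)\in C_\lambda(V)$. By Lemma \ref{convex}(iii), $r(z)=\rho^\lambda(v(z))+\kappa$ with $\kappa\in W_\lambda$. So $z=\theta_1(\kappa,v(z))$, and \eqref{piece} is $\Psi(z,x)$.

Conversely, suppose that \eqref{piece} is not the basepoint. The vector $w+\rho^\lambda(v)$ is constant on blocks, so $|\kappa_i-\kappa_j|<2$ whenever $i$ and $j$ lie in the same block. By Lemma \ref{convex}(iii), $(v,\rho^\lambda(v)+\kappa)\in\Gamma$, and so $v(z)=v\in C_\lambda(V)$. This proves the claim, and with it (i).

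For (ii), write $Z=(V^k)^+\wedge Y^{\wedge k}$. By (i), $\Psi$ factors as an equivariant map into $\bigvee_\lambda Z$, with components $\Psi_\lambda$, followed by the folding map. The part of the wedge indexed by the orbit of $\lambda$ is $(\Sk)_+\wedge_{G_\lambda}Z$. By the Wirthm\"uller isomorphism \cite[Chapter II]{LMS}, stable $\Sk$-maps into this space correspond, by projection to the summand $\lambda$, to stable $G_\lambda$-maps into $Z$. Under this correspondence, composition with the folding map is induction.
\end{proof}

\begin{rem}
The discrete partition contributes $\iota h_{V,k}(F)$. This is the image of $h''_{V,k}(F)$ under the transfer
$$
\omega^0\{X;\,P_{V,k}Y\}\to{}^\Sk\omega^0\{X;\,Y^{\wedge k}\}.
$$
If $\dim V\geq\dim X+2$, we may replace $C_k(V)$ by $E\Sk$, and the transfer is then the inclusion of the free summand in tom Dieck's splitting \cite[Chapter V]{LMS}. In this range the diagonal formula therefore characterizes the classes $h''_{V,k}(F)$ recursively, with no connectivity assumption on $Y$.
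\end{rem}

\begin{ex}
Let $X=Y=S^0$, let $\dim V\geq2$, and let $F$ have degree $\ell\in\Zz$. Then each $h''_{V,k}(F)$ is an integer. Forgetting the group action in (ii) gives $\ell^k=\sum_\lambda|\lambda|!\,h''_{V,|\lambda|}(F)$, summed over all partitions. Hence $h''_{V,k}(F)=\binom\ell k$, for negative as well as positive $\ell$.
\end{ex}

For immersions, Theorems \ref{mpt} and \ref{diag} combine to give an equivariant stable homotopy formula of the type found by Herbert in homology \cite{Herbert,EG}. Let $\mathfrak D_\lambda$ be the multiple point manifold with coordinates indexed by the blocks of $\lambda$. Let $[\mathfrak D_\lambda]$ be the equivariant stable class $N^+\to(M^\nu)^{\wedge\lambda}$ given by its embedding in $V^\lambda\times N$.

\begin{cor}
If $f$ is $j$-transverse for all $j\leq k$, then its Umkehr map satisfies
$$
[F^{\wedge k}\circ\Delta]=\sum_\lambda\ind_{G_\lambda}^\Sk(\Delta_\lambda\circ[\mathfrak D_\lambda])\in{}^\Sk\omega^0\{N^+;\,(M^\nu)^{\wedge k}\},
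$$
where the sum is over one partition from each orbit.
\end{cor}

\section{James-Hopf invariants}

Let $\BB(V;Y)$ be the space of finite sets of disjoint open round balls in $V$ labelled by points of $Y$, where a ball labelled by the basepoint may be deleted. It is topologized as a quotient of $\coprod_l\BB_l\times Y^l$, with $\BB_l$ the space of $l$-tuples of disjoint balls. Define
$$
\gamma_V:V^+\wedge\BB(V;Y)\to V^+\wedge Y
$$
to be $v\mapsto(c((v-a)/\delta),y)$ on the ball with centre $a$, radius $\delta$ and label $y$, and trivial outside the balls. If $Y$ is a connected CW complex, the adjoint $\BB(V;Y)\to\Omega^V\Sigma^VY$ is a weak equivalence \cite{May,Segal}. So for a finite complex $X$, every $F$ is homotopic to $\gamma_V\circ(1\wedge\psi)$ for a map $\psi:X\to\BB(V;Y)$, unique up to homotopy.

We recall the James-Hopf construction \cite{CMT,KS}. Embed $C_k(V)/\Sk$ in a Euclidean space $W$ by a map $b$. For a set $S$ of $k$ disjoint balls, let $a_S$ be the configuration of their centres, and let $O_S$ be the open set of configurations with one point in each ball. Using a partition of unity, choose a continuous function $\eta_S>0$ such that the open ball of radius $2\eta_S$ about $b(a_S)$ meets the image of $b$ only in $b(O_S)$. Define
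$$
J:\BB(V;Y)\to\BB(W;P_{V,k}Y)
$$
by assigning to each $k$-element subset $S$ of a labelled set of balls the ball with centre $b(a_S)$, radius $\eta_S$ and label $[a_S,y_S]$. These balls are disjoint, because $a_{S'}\notin O_S$ for distinct subsets $S$ and $S'$. The \emph{James-Hopf invariant} $J_k(F)\in\omega^0\{X;\,P_{V,k}Y\}$ is the stable class of $\gamma_W\circ(1\wedge J\psi)$.

\begin{thm}\label{JH}
If $X$ is a finite complex and $Y$ is a connected CW complex, then $h''_{V,k}(F)=J_k(F)$ for all $V$ and $k$.
\end{thm}

\begin{proof}
The map $\gamma_V$ is sheeted, with the balls as sheets; openness can be checked on each $\BB_l\times Y^l$. By naturality and Proposition \ref{sheets}, it suffices to show that $\ev\circ(1\wedge\gamma_W(1\wedge J))$ is equivariantly homotopic to $1_{W^+}\wedge(\gamma_V)_k$.

At a given labelled set of balls, the first map is a union of pieces with disjoint carriers in $W\times C_k(V)$. There is one piece for each ordered $k$-tuple $S$ of distinct balls. If these have centres $a_i$, radii $\delta_i$ and labels $y_i$, the piece is
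$$
(q,v)\mapsto\Bigl(c\Bigl(\frac{q-b(a_S)}{\eta_S}\Bigr),\ \Bigl(c\Bigl(\frac{v_i-a_i}{\delta(a_S)}\Bigr),y_i\Bigr)_{1\leq i\leq k}\Bigr).
$$
First deform the radius $\delta(a_S)$ in the $i$th coordinate linearly to $\delta_i$. The $k$ balls about the $a_i$ stay disjoint. So each carrier stays in $W\times C_k(V)$, and different orderings of one subset have disjoint carriers. Different subsets remain separated by the $W$-coordinate.

After this deformation the carriers are separated by the coordinate $v$ alone. We may therefore replace the first entry by
$$
c_t\bigl((q-t\,b(a_S))/(1-t+t\eta_S)\bigr)
$$
and let $t$ decrease from $1$ to $0$. The result is $1_{W^+}\wedge(\gamma_V)_k$. Both homotopies are equivariant and continuous on each $\BB_l\times Y^l$, and both respect the deletion of balls labelled by the basepoint.
\end{proof}

For $k=2$ and $\dim V$ large, this is \cite[Theorem B]{Klein}. For every $k\geq2$ the unstable invariant carries strictly more information than $J_k$, as the following example shows.

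\begin{ex}
Take $V=\Rr$. Then $C_k(V)$ consists of $k!$ chambers, and $h_{\Rr,k}(F)$ amounts to a map $\Sigma^kX\to\Sigma^kY^{\wedge k}$. Choose $r>\max(7,2k)$ such that $S^r$ has $k$ independent vector fields. The Whitehead square in $\pi_{2r-1}(S^r)$ is non-zero \cite{Adams} and stably trivial. It equals $\Sigma^k\alpha$ for some $\alpha:S^{2r-k-1}\to S^{r-k}$ \cite{James}.

Let $Y=S^{q_1}\vee\cdots\vee S^{q_k}$, with $q_i\geq1$ and $\sum q_i=r-k$. Let $F_0:\Sigma S^{r-k}\to\Sigma Y$ be an iterated Whitehead product of the $k$ inclusions. The Hurewicz image of its adjoint is, up to sign, an iterated commutator in the tensor algebra $H_*(\Omega\Sigma Y)$, and the James-Hopf map is the identity on words of length $k$. By Theorem \ref{JH}, $h_{\Rr,k}(F_0)$ has degree $\pm1$ on the summand $\Sigma^kS^{q_1}\wedge\cdots\wedge S^{q_k}=S^r$.

Now put $F=F_0\circ\Sigma\alpha$. By naturality $h_{\Rr,k}(F)=h_{\Rr,k}(F_0)\circ\Sigma^k\alpha$ is essential, whereas $J_k(F)=J_k(F_0)\circ\alpha=0$.
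\end{ex}

\section{Appendix: A lemma on convexity}

Let $\mathcal U$ be the compact convex set of families $(u_{ij})_{i\neq j}$ in $D(V)$ with $u_{ji}=-u_{ij}$. For such a family define $R(u)\in V^k$ by $R(u)_i=\sum_{j\neq i}u_{ij}$. Then
\begin{equation}\label{pair}
\ip{R(u)}{v}=\sum_{i<j}\ip{u_{ij}}{v_i-v_j}.
\end{equation}
Let $\Gamma$ be the set of pairs $(v,R(u))$ such that $u_{ij}=u(v_i-v_j)$ whenever $v_i\neq v_j$. By \eqref{pair}, this condition says that $R(u)$ maximizes $\ip{\,\cdot\,}{v}$ on the compact convex set $R(\mathcal U)$.

Thus $\Gamma$ is the graph of the subdifferential of $\sum_{i<j}|v_i-v_j|$. Parts (i) and (ii) below are a case of Moreau's decomposition \cite{Moreau}, and the map $z\mapsto v(z)$ is known in statistics as sum-of-norms clustering. We include the short proofs.

\begin{lem}\label{convex}
{\rm(i)} If $(v,r)$ and $(v',r')$ lie in $\Gamma$, then $\ip{r-r'}{v-v'}\geq0$.

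{\rm(ii)} The map $\Gamma\to V^k$, $(v,r)\mapsto v+r$, is an $\Sk$-homeomorphism, and $r$ is bounded on $\Gamma$.

{\rm(iii)} Let $v\in C_\lambda(V)$. If $(v,r)\in\Gamma$, then $r-\rho^\lambda(v)\in W_\lambda$. Conversely, if $\kappa\in W_\lambda$ and $|\kappa_i-\kappa_j|\leq2$ for all $i,j$ in a common block, then $(v,\rho^\lambda(v)+\kappa)\in\Gamma$.
\end{lem}

\begin{proof}
(i) Add the inequalities $\ip{r-r'}{v}\geq0$ and $\ip{r'-r}{v'}\geq0$.

(ii) Given $z\in V^k$, let $r$ be the point of $R(\mathcal U)$ nearest to $z$, and put $v=z-r$. Then $\ip{r'-r}{v}\leq0$ for all $r'\in R(\mathcal U)$, so $(v,r)\in\Gamma$. This proves surjectivity. By (i), $|v-v'|\leq|(v+r)-(v'+r')|$ on $\Gamma$. Hence the map is injective, with continuous inverse. Equivariance and boundedness are clear.

(iii) Let $r=R(u)$ as in the definition of $\Gamma$, and let $i$ lie in the block $A$. The terms $u_{ij}$ with $j\notin A$ add up to $\rho^\lambda_A(v)$. The remaining terms add up to a vector $\kappa_i$, and $\sum_{i\in A}\kappa_i=0$ by antisymmetry.

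For the converse, put $u_{ij}=(\kappa_i-\kappa_j)/|A|$ for distinct $i,j$ in a block $A$, and $u_{ij}=u(v_i-v_j)$ for $i,j$ in different blocks. A block containing two distinct elements has $|A|\geq2$, so $|u_{ij}|\leq1$. Finally, $\sum_{j\in A-\{i\}}u_{ij}=\kappa_i$, because $\kappa$ has sum zero on $A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams} J. F. Adams, \textit{On the non-existence of elements of Hopf invariant one.} Ann. of Math. \textbf{72} (1960), 20--104.

\bibitem{Arone} G. Arone, \textit{A generalization of Snaith-type filtration.} Trans. Amer. Math. Soc. \textbf{351} (1999), 1123--1150.

\bibitem{BS} J. M. Boardman and B. Steer, \textit{On Hopf invariants.} Comment. Math. Helv. \textbf{42} (1967), 180--221.

\bibitem{CCMT} J. Caruso, F. R. Cohen, J. P. May and L. R. Taylor, \textit{James maps, Segal maps, and the Kahn-Priddy theorem.} Trans. Amer. Math. Soc. \textbf{281} (1984), 243--283.

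\bibitem{CMT} F. R. Cohen, J. P. May and L. R. Taylor, \textit{Splitting of certain spaces $CX$.} Math. Proc. Cambridge Philos. Soc. \textbf{84} (1978), 465--496.

\bibitem{coin} M. C. Crabb, \textit{The homotopy coincidence index.} J. Fixed Point Theory Appl. \textbf{7} (2010), 1--32.

\bibitem{FHT} M. C. Crabb and I. M. James, \textit{Fibrewise Homotopy Theory.} Springer, 1998.

\bibitem{CR} M. C. Crabb and A. Ranicki, \textit{The geometric Hopf invariant and double points.} J. Fixed Point Theory Appl. \textbf{7} (2010), 325--350; arXiv:1002.2907.

\bibitem{CRbook} M. C. Crabb and A. Ranicki, \textit{The Geometric Hopf Invariant and Surgery Theory.} Springer, 2017; arXiv:1602.08832.

\bibitem{EG} P. J. Eccles and M. Grant, \textit{Bordism groups of immersions and classes represented by self-intersections.} Algebr. Geom. Topol. \textbf{7} (2007), 1081--1097.

\bibitem{HQ} A. Hatcher and F. Quinn, \textit{Bordism invariants of intersections of submanifolds.} Trans. Amer. Math. Soc. \textbf{200} (1974), 327--344.

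\bibitem{Herbert} R. J. Herbert, \textit{Multiple points of immersed manifolds.} Mem. Amer. Math. Soc. no. 250 (1981).

\bibitem{James} I. M. James, \textit{Whitehead products and vector-fields on spheres.} Proc. Cambridge Philos. Soc. \textbf{53} (1957), 817--820.

\bibitem{Klein} J. R. Klein, \textit{On the stable Hopf invariant.} arXiv:2603.07854 (2026).

\bibitem{KS} U. Koschorke and B. Sanderson, \textit{Self-intersections and higher Hopf invariants.} Topology \textbf{17} (1978), 283--290.

\bibitem{Kuhn} N. J. Kuhn, \textit{Stable splittings and the diagonal.} Contemp. Math. \textbf{271} (2001), 169--181.

\bibitem{LMS} L. G. Lewis, J. P. May and M. Steinberger, \textit{Equivariant Stable Homotopy Theory.} Lecture Notes in Math. 1213, Springer, 1986.

\bibitem{May} J. P. May, \textit{The Geometry of Iterated Loop Spaces.} Lecture Notes in Math. 271, Springer, 1972.

\bibitem{Moreau} J.-J. Moreau, \textit{Proximit\'e et dualit\'e dans un espace hilbertien.} Bull. Soc. Math. France \textbf{93} (1965), 273--299.

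\bibitem{Sal} K. Salikhov, \textit{Multiple points of immersions.} arXiv:math/0203118 (2002).

\bibitem{Segal} G. Segal, \textit{Configuration-spaces and iterated loop-spaces.} Invent. Math. \textbf{21} (1973), 213--221.

\end{thebibliography}

\end{document}
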